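\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ct}{\mathcal T}
\newcommand{\cg}{\mathcal G}
\newcommand{\cf}{\mathcal F}
\newcommand{\rd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ind}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title{L\'evy trees conditioned to be large: low, moderate and high regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We condition a L\'evy tree to have population $a_t>0$ at level $t$, and let $t$ go to infinity. Under Cram\'er's condition we find the local limit in every regime, for critical, sub-critical and super-critical branching mechanisms. In the high regime, which was open even for the Brownian continuum random tree, the limit is an ordered tree which fails to be locally compact exactly at its root. Cram\'er's condition cannot be replaced there by any weaker moment condition.

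In the critical case the two other regimes need much less. If $\psi''(0)=2$, the limit is the Kesten tree as soon as $a_t=o(t^2)$. For $a_t\sim\alpha t^2$, it is an explicit $h$-transform as long as $\alpha$ is below the threshold at which $\exp(2\sqrt{\alpha x})$ ceases to be integrable at infinity for the L\'evy measure. Above the threshold this $h$-transform does not exist.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Brownian case and its discrete counterpart}

Let $\ct$ be the genealogical tree of a continuous state branching process (CSBP) $Z$. We ask what $\ct$ looks like near its root when it is conditioned on $\{Z_t=a_t\}$, with $a_t>0$ and $t$ large. Abraham, Delmas and He \cite{ADH} answered this question for the Brownian continuum random tree (CRT) in two regimes. For the branching mechanism $\lambda^2$, the limit is the Kesten tree if $a_t=o(t^2)$. If $a_t\sim\alpha t^2$, it is a decorated backbone driven by a Poisson process, and it corresponds to the harmonic functions of Overbeck \cite{Ov}. For non-critical quadratic mechanisms an exponential scale replaces $t^2$. Two problems are left open in \cite{ADH}: the high regime, where $a_t$ grows faster, and the extension to L\'evy trees. This paper deals with both.

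For Galton-Watson trees, all the regimes are known for the geometric offspring distribution \cite{ABD}. Abraham and Delmas \cite{AD19} treat the low and moderate regimes for super-critical offspring distributions, and the high regime for bounded ones. They conjecture that, given some exponential moment, the limit in the high regime is an exponentially tilted inhomogeneous tree. We prove the continuum version of this conjecture; the discrete one is not considered here. For critical Galton-Watson processes, local large deviations under Cram\'er's condition are studied in \cite{NV}. L\'evy trees conditioned on their height, their largest node or their mass are considered in \cite{AD26} and the references therein.

\subsection{Conditioned L\'evy trees}

Consider a branching mechanism:
\[
\psi(\lambda)=b\lambda+\beta\lambda^2+\int_{(0,\infty)}(\e^{-\lambda x}-1+\lambda x)\,\pi(\rd x),
\]
with $b,\beta\ge0$ and $\int (x\wedge x^2)\,\pi(\rd x)<\infty$. We always assume the Grey condition $\int^\infty\rd\lambda/\psi(\lambda)<\infty$. Let $\N$ be the excursion measure of the ordered L\'evy tree $\ct$, coded by its height process \cite{DLG02,DLG05}. We write $r_s(\ct)$ for the ordered tree truncated at level $s$, $\cg_s$ for the $\sigma$-field it generates, $Z_s$ for the total local time at level $s$, and $v_s=\N[Z_s>0]$. The conditional law $\P_{t,a}=\N[\,\cdot\,|\,Z_t=a]$ is defined for every $a>0$ in Section~\ref{sec:dens}.

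Taking $b\ge0$ is no restriction. If $\psi^*$ is super-critical with positive root $\lambda_0$, its tree has density $\e^{\lambda_0Z_t}$ on $\cg_t$ with respect to the tree of the sub-critical mechanism $\psi=\psi^*(\lambda_0+\cdot)$, see \cite{AD12}. So the two conditioned trees are the same.

We say that the conditioned tree \emph{converges locally} if $\P_{t,a_t}$ converges in total variation on $\cg_s$ for every $s>0$. This implies convergence in distribution for the local Gromov-Hausdorff topology. The Kesten tree $\ct^0$ is the tree with law $\e^{bs}Z_s\cdot\N$ on $\cg_s$.

The high regime needs another notion. For $0<s<s'$, the \emph{slab} of $\ct$ between the levels $s$ and $s'$ is the point measure:
\[
\cf_{s,s'}=\sum_i\delta_{(\ell_i,\,r_{s'-s}(\ct_i))},
\]
where the $\ct_i$ are the subtrees above level $s$, and $\ell_i$ is the local time at level $s$ accumulated to the left of $\ct_i$. We say that the conditioned tree \emph{converges from the left} if, for all $s<s'$ and $\ell>0$, the law of the restriction of $\cf_{s,s'}$ to $\{\ell_i\le\ell\}$ converges in total variation. This is the continuum version of the topology of \cite{ABD}, in which one looks at the first $k$ children of the root. It follows from local convergence. When the limit is locally compact, it still implies local Gromov-Hausdorff convergence in distribution, see Remark~\ref{rem:topo}.

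\subsection{Local limits under Cram\'er's condition}

Set $f(y)=\psi(-y)$ and $\lambda_c=\sup\{y\ge0: f(y)<\infty\}$. Cram\'er's condition reads:
\begin{equation}\label{C}\tag{C}
0<f(y)<\infty\quad\text{for some }y>0.
\end{equation}
For a critical or super-critical mechanism, it just says that the L\'evy measure has some exponential moment at infinity. Under \eqref{C}, let $\gamma\ge0$ be the largest zero of $f$, and define $\Phi_t\in(\gamma,\lambda_c)$ and $\sigma_t$ for $t>0$ by:
\[
\int_{\Phi_t}^{\lambda_c}\frac{\rd y}{f(y)}=t\qquad\text{and}\qquad\sigma_t=\frac1{f(\Phi_t)}\cdot
\]
We have $\sigma_t\sim\psi''(0)t^2/2$ if $b=0$, and $\sigma_t$ grows exponentially if $b>0$.

\begin{theo}[All the regimes]\label{T1}
Assume \eqref{C}, and that $a_t>0$ and $a_t/\sigma_t\to\alpha\in[0,\infty]$. The following holds under $\P_{t,a_t}$ as $t\to\infty$.
\begin{itemize}
\item \textbf{Low regime:} $\alpha=0$. The tree converges locally to the Kesten tree.
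\item \textbf{Moderate regime:} $0<\alpha<\infty$. The tree converges locally to the tree $\ct^\alpha$ with law $h^\alpha(s,Z_s)\cdot\N$ on $\cg_s$. The function $h^\alpha$ is given by \eqref{eq:h} if $b=0$ (in the time scale where $\psi''(0)=2$), and by \eqref{eq:h-nc} if $b>0$.
\item \textbf{High regime:} $\alpha=\infty$. For all $s>0$, $Z_s\sigma_t/a_t$ converges to $\sigma_s$ in probability. The tree converges from the left to the tree $\ct^\infty$ whose slab between any levels $s<s'$ is a Poisson point measure with intensity:
\begin{equation}\label{eq:Tinf}
\ind_{\{\ell\ge0\}}\,\rd\ell\;\N\big[\e^{\Phi_{s'}Z_{s'-s}};\ r_{s'-s}(\ct)\in\cdot\,\big].
\end{equation}
\end{itemize}
\end{theo}

For the Brownian CRT, in the notation of \cite{ADH}, we have $\Phi_t=\tilde c^{|\theta|}_t$ and $1/\sigma_t=\beta c^\theta_t\tilde c^\theta_t$. The first two items are then the local limit theorems of \cite{ADH}, with $\alpha$ multiplied by $\beta$. The third item settles their open question. There is condensation at the root, which is the only point of $\ct^\infty$ without a compact neighbourhood. Yet, unlike in the discrete geometric case, the root is not a branching point, see Lemma~\ref{lem:Tinf}.

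\subsection{The critical case beyond Cram\'er's condition}

For $b=0$, consider the condition:
\begin{equation}\label{R}\tag{R}
\liminf_{\lambda\to0+}\ \lambda^2\psi''(\lambda)/\psi(\lambda)>0.
\end{equation}
It holds if $\psi''(0)<\infty$, and for the stable mechanisms. When $\psi''(0)<\infty$, a linear time change gives $\psi''(0)=2$, and we then set:
\[
\alpha_c=\sup\Big\{\alpha\ge0:\ \int_{(1,\infty)}\e^{2\sqrt{\alpha x}}\,\pi(\rd x)<\infty\Big\}.
\]

\begin{theo}[Critical case]\label{T2}
Assume $b=0$ and $a_t>0$.
\begin{enumerate}
\item If \eqref{R} holds and $a_t\psi(v_t)\to0$, the conditioned tree converges locally to the Kesten tree. When $\psi''(0)<\infty$, this is the whole range $a_t=o(t^2)$.
\item If $\psi''(0)=2$ and $a_t\sim\alpha t^2$ with $0<\alpha<\alpha_c$, the conditioned tree converges locally to $\ct^\alpha$, with $h^\alpha$ given by \eqref{eq:h}.
\end{enumerate}
\end{theo}

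It is natural to hope for Theorem~\ref{T1} with no moment assumption. This is false, and the moment conditions above are the right ones.

\begin{theo}[Optimality]\label{T3}\leavevmode
\begin{enumerate}
\item Assume $b=0$ and $\psi''(0)=2$. For $\alpha>\alpha_c$, the system \eqref{eq:eig} defining $h^\alpha$ has no solution. Whatever $a_t>0$, every local limit of the conditioned tree is a mixture of trees $\ct^\alpha$ with $\alpha\in[0,\alpha_c]$. In particular, if $\alpha_c=0$, the Kesten tree is the only possible local limit.
\item Let $\omega(x)=o(x)$ be a non-negative function. There exist a critical mechanism with finite variance and $\int_{(1,\infty)}\e^{\omega(x)}\pi(\rd x)<\infty$, and a function $a$ with $a_t/t^2\to\infty$, for which the conditioned tree has no limit, even from the left.
\end{enumerate}
\end{theo}

We do not decide the boundary case $\alpha=\alpha_c$. Nor do we describe the condensation which may occur for $\alpha>\alpha_c$, or for sub-critical mechanisms violating \eqref{C}.

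\subsection{Outline of the paper}

The proofs in \cite{ADH} rest on explicit transition densities, which are not available here. Section~\ref{sec:csbp} provides the expansions that replace them. In Section~\ref{sec:low} we prove Theorem~\ref{T2}(1) by shifting the branching times of the ancestral lines of level $t$. In Section~\ref{sec:mod} we prove Theorem~\ref{T2}(2) from a local central limit theorem under the $h$-transform. This gives the first two items of Theorem~\ref{T1} for $b=0$. Section~\ref{sec:tilt} contains density bounds under \eqref{C}, and gives these two items for $b>0$. The high regime is treated in Section~\ref{sec:high}, with the entropy argument of Csisz\'ar \cite{Cs}. Theorem~\ref{T3} is proved in Section~\ref{sec:opt}.

\section{General CSBP}\label{sec:csbp}

\subsection{Notations}

The letters $c,C$ denote positive finite constants, which may change from line to line. We write $\E_x$ for the expectation when $Z_0=x$, and $G(\lambda)=\int_\lambda^\infty\rd y/\psi(y)$, so that $v=G^{-1}$. For $\Re\lambda\ge0$ we have $\N[1-\e^{-\lambda Z_t}]=u_t(\lambda)$ and $\E_x[\e^{-\lambda Z_t}]=\e^{-xu_t(\lambda)}$, where $\partial_tu_t=-\psi(u_t)$ and $u_0(\lambda)=\lambda$. In particular $u_t(\lambda)=v_{t+G(\lambda)}$ for $\lambda>0$. With primes denoting derivatives in $\lambda$:
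\begin{equation}\label{eq:u'}
u_t'(\lambda)=\frac{\psi(u_t(\lambda))}{\psi(\lambda)}=\exp\Big(-\int_0^t\psi'(u_h(\lambda))\,\rd h\Big).
\end{equation}
We use the branching property of \cite{DLG02,DLG05}: under $\N$ and given $\cg_s$, the pairs $(\ell_i,\ct_i)$ form a Poisson point measure with intensity $\ind_{[0,Z_s]}(\ell)\,\rd\ell\,\N[\rd\ct]$. For $d\ge2$, we set:
\[
w_d(\lambda)=\frac{(-1)^d\psi^{(d)}(\lambda)}{d!}=\beta\ind_{\{d=2\}}+\int\frac{x^d\e^{-\lambda x}}{d!}\,\pi(\rd x)\qquad\text{and}\qquad w_d=w_d(0).
\]

\begin{lem}[Vertical lines]\label{lem:vert}
We have $|\psi(i\xi)|\ge c\,\psi(|\xi|)$ for all $\xi\in\R$. If $0<x_0<\lambda_c$, there exists $K$ such that $|\psi(-x+i\xi)|\ge c\,\psi(|\xi|)$ and $|\psi'(-x+i\xi)|\le C|\xi|$ for $x\in[0,x_0]$ and $|\xi|\ge K$.
\end{lem}

\begin{proof}
For $\xi>0$, the sum of the absolute values of the real and imaginary parts of $\psi(i\xi)$ is $b\xi+\beta\xi^2+\int(1-\cos\xi y+\xi y-\sin\xi y)\,\pi(\rd y)$. This is at least $c\,\psi(\xi)$, with $c$ universal. Next, $\psi(\lambda-x)$ is the sum of an affine function and of the critical mechanism with characteristics $\beta$ and $\e^{xy}\pi(\rd y)$. This gives the bound on $\psi'$. It also gives the bound on $\psi$, since the Grey condition implies $\psi(\xi)/\xi\to\infty$.
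\end{proof}

\subsection{Transition densities and Martin kernel}\label{sec:dens}

Since $|u_t(i\xi)|\le2v_t$, Lemma~\ref{lem:vert} and \eqref{eq:u'} show that $u_t'(i\xi)$ is integrable. So, under $\N$, $Z_t$ has a density $n_t$ on $(0,\infty)$, and $x\,n_t(x)$ is bounded and continuous on $\R_+$. Under $\P_x$, it has on $(0,\infty)$ the continuous density:
\begin{equation}\label{eq:q}
q_t(x,\cdot)=\e^{-xv_t}\sum_{k\ge1}\frac{x^k}{k!}\,n_t^{*k}.
\end{equation}
By continuity, $n_t(a)=\int n_s(x)\,q_{t-s}(x,a)\,\rd x$ for all $a>0$. We check below that $n_t>0$. Then $\P_{t,a}$ is defined on $\cg_s$, $s<t$, by its density with respect to $\N$, the Martin kernel $q_{t-s}(Z_s,a)/n_t(a)$.

Set $m_t=n_t/\psi(v_t)$. The Chapman-Kolmogorov equation reads, for $0<r\le t$:
\begin{equation}\label{eq:exp}
m_t=\sum_{k\ge1}P_k(r,t)\,m_r^{*k},\qquad P_k(r,t)=\frac{\psi(v_r)^k}{\psi(v_t)}\,\frac{\N[Z_{t-r}^k\e^{-v_rZ_{t-r}}]}{k!}\cdot
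\end{equation}
The series $\eta(t)=\sum_kP_k(r,t)y^k$ is equal to $\big(v_t-u_{t-r}(v_r-\psi(v_r)y)\big)/\psi(v_t)$. It solves $\partial_t\eta=\sum_{d\ge2}\omega_d(t)\eta^d$ with $\eta(r)=y$, where $\omega_d(t)=w_d(v_t)\psi(v_t)^{d-1}$. Hence $P_1=1$ and, for $k\ge2$:
\begin{equation}\label{eq:rec}
P_k(r,t)=\int_r^t\sum_{d\ge2}\omega_d(h)\sum_{k_1+\dots+k_d=k}\ \prod_{i=1}^dP_{k_i}(r,h)\,\rd h .
\end{equation}
So $m_t(a)$ is non-decreasing in $t$. Keeping only $d=2$, we get by induction:
\begin{equation}\label{eq:bin}
P_k(r,t)\ge\Big(\int_r^t\omega_2(h)\,\rd h\Big)^{k-1}.
\end{equation}

Let $W$ be the scale function: it is continuous, increasing, positive on $(0,\infty)$, and has Laplace transform $1/\psi$. Its link with the large time behaviour of $m_t$ is studied in \cite{LRY}. We need pointwise bounds.

\begin{lem}[Comparison with the scale function]\label{lem:W}
For $t,a>0$, we have $0<a\,m_t(a)\le W(a)$. If $G(1/a)\psi'(v_t)\le1/10$, then $a\,m_t(a)\ge W(a)/2$. For $k\ge1$ and $\lambda\ge0$:
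\begin{equation}\label{eq:conv}
a\,m_t^{*k}(a)\le k\,W(a)\,\e^{\lambda a}\Big(\frac{v_t-u_t(\lambda)}{\psi(v_t)}\Big)^{k-1}.
\end{equation}
\end{lem}

\begin{proof}
Put $M(x)=x\,m_t(x)$. The function $\psi(v_t)/\psi(u_t(\lambda))=\psi(v_t)\int W(x)\,\E_x[\e^{-\lambda Z_t}]\,\rd x$ is the Laplace transform of $\delta_0+\Gamma$ for a non-negative measure $\Gamma$. By \eqref{eq:u'}, we get $W=M+M*\Gamma$, and thus $M\le W$. We also have:
\[
\frac{\psi(v_t)}{\psi(u_t(\lambda))}=\exp\int_t^{t+G(\lambda)}\psi'(v_h)\,\rd h\le\e^{G(\lambda)\psi'(v_t)}.
\]
Taking $\lambda=1/a$ under the stated condition gives $\Gamma([0,a])\le\e(\e^{1/10}-1)\le1/2$, so $M(a)\ge W(a)/2$. In particular each $m_t$ is positive near $0$, and then everywhere by \eqref{eq:exp} and \eqref{eq:bin}. Finally, \eqref{eq:conv} follows from $a\,m_t^{*k}(a)=k\,M*m_t^{*(k-1)}(a)$.
\end{proof}

\section{The low regime}\label{sec:low}

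\subsection{A criterion}

\begin{lem}\label{lem:crit}
If $m_{t-s}(a_t)/m_t(a_t)\to1$ for all $s>0$, then the conditioned tree converges locally to the Kesten tree. This is the case if $a_t$ is bounded.
\end{lem}

\begin{proof}
We have $\psi(v_{t-s})/\psi(v_t)\to\e^{bs}$. Keeping only $k=1$ in \eqref{eq:q}, we see that the lower limit of the Martin kernel is at least $\e^{bs}Z_s$. Both have integral $1$ under $\N$, so the convergence holds in $L^1(\N)$.

By \eqref{eq:exp} and \eqref{eq:conv} with $\lambda=0$, we have:
\[
a\big(m_t(a)-m_{t-s}(a)\big)\le W(a)\Big(\frac{\psi(v_{t-s})}{\psi(v_t)}\,\e^{-bs}-1\Big)=o(1)\,W(a).
\]
For $a$ bounded and $t\ge1$, Lemma~\ref{lem:W} gives $a\,m_t(a)\ge a\,m_1(a)\ge c\,W(a)$.
\end{proof}

\subsection{The critical case}

As shown in the proof below, $v_t/t\le\psi(v_t)$. So Theorem~\ref{T2}(1) follows from Lemma~\ref{lem:crit} and the next estimate.

\begin{prop}\label{prop:low}
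Assume $b=0$ and \eqref{R}. There exist $C$ and $t_0$ such that, for all $t\ge t_0$, $s\in[0,1]$ and $a>0$:
\[
m_{t-s}(a)\ge m_t(a)\,\exp\big(-Cs(1+av_t)/t\big).
\]
\end{prop}

\begin{proof}
As $\psi''$ is non-increasing, so is $\psi(\lambda)/\lambda^2$. We also have $\lambda^2\psi''(\lambda)\le2\psi(\lambda)$, $\lambda\psi'(\lambda)\le2\psi(\lambda)$ and $(\psi(\lambda)/\lambda)'\ge\psi''(\lambda)/2$. By \eqref{R}, $\psi(\lambda)/\lambda^{1+c}$ is therefore non-decreasing near $0$. It follows that $1\le t\psi(v_t)/v_t$ for all $t>0$, and $t\psi(v_t)/v_t\le C$ for $t\ge1$. Thus $tv_t$ is non-increasing and, for fixed $\kappa>0$ and large $t$:
\begin{equation}\label{eq:reg}
v_{\kappa t}\asymp v_t,\qquad\psi(v_t)\asymp v_t/t,\qquad\psi''(\kappa v_t)\asymp1/(tv_t).
\end{equation}
Let $t$ be large and $r=t/2$.

\emph{Step 1: shifting the branching times.} For $\delta\ge\delta_0=-v_t/2$ and $h\in[r,t]$, define $P_k^\delta(h)$ by the recursion \eqref{eq:rec}, with $\omega_d(h)$ replaced by $w_d(v_h+\delta)\psi(v_h)^{d-1}$. By induction, $P_k^\delta(h)$ is non-increasing and log-convex in $\delta$. For $0\le\eta\le ct$ with $c$ small, we have $\psi(v_h)\eta\le v_t/4$. Taylor's formula and \eqref{eq:reg} then give:
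\[
\sum_{d\ge2}w_d(v_h+\delta_0)\psi(v_h)^{d-1}\eta^d\le\tfrac12\psi''(v_t/4)\psi(v_h)\eta^2\le C\eta^2/t^2 .
\]
Comparing with the equation $\partial_h\eta=C\eta^2/t^2$, we get $\sum_kP_k^{\delta_0}(t)(ct)^k\le2ct$ for a smaller $c$. With \eqref{eq:bin} and \eqref{eq:reg}, this yields:
\begin{equation}\label{eq:Pk}
(c/t)^{k-1}\le P_k(r,t)=P_k^0(t)\le P_k^{\delta_0}(t)\le2(C/t)^{k-1}.
\end{equation}
By log-convexity, $P_k^\delta(t)\ge\e^{-Ck\delta/v_t}P_k(r,t)$ for $\delta\ge0$.

Take $\delta=s\psi(v_r)\le Csv_t/t$. The map $\tau(h)=r+(1-2s/t)(h-r)$ sends $[r,t]$ onto $[r,t-s]$, and $v_h\le v_{\tau(h)}\le v_h+\delta$. Changing variables in \eqref{eq:rec} gives, by induction, $P_k(r,\tau(h))\ge(1-2s/t)^{k-1}P_k^\delta(h)$. Therefore:
\[
P_k(r,t-s)\ge\e^{-Cks/t}P_k(r,t).
\]
Consider the probability distribution $\rho_k=P_k(r,t)\,m_r^{*k}(a)/m_t(a)$, with mean $\bar k$. Set $D(t)=\log\big(W(a)/(a\,m_t(a))\big)$, which is non-negative and non-increasing. Jensen's inequality gives:
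\begin{equation}\label{eq:D1}
D(t-s)-D(t)\le C_1\,s\,\bar k/t .
\end{equation}

\emph{Step 2: the mean number of ancestors.} Apply \eqref{eq:conv} with $\lambda=v_{\varepsilon t}$. Since $(v_r-u_r(\lambda))/\psi(v_r)\le G(\lambda)=\varepsilon t$, we get from \eqref{eq:Pk}:
\[
\rho_k\le2k(C\varepsilon)^{k-1}\exp\big(av_{\varepsilon t}+D(t)\big).
\]
Let $L=2C_1$, and fix $\varepsilon$ such that $C\varepsilon\,\e^L\le1/2$. Then $\e^{L\bar k}\le\sum_k\rho_k\e^{Lk}\le8\exp(L+av_{\varepsilon t}+D(t))$. So \eqref{eq:D1} becomes:
\begin{equation}\label{eq:D2}
D(t-s)-D(t)\le\frac st\Big(C(1+av_t)+\frac{D(t)}2\Big).
\end{equation}

\emph{Step 3: conclusion.} By \eqref{eq:D2}, $D$ is locally Lipschitz for large $t$, and $\partial_t(t^{1/2}D)\ge-Ct^{-1/2}(1+av_t)$ almost everywhere. Since $hv_h$ is non-increasing, we have $G(1/a)\le t(1+av_t)$. Since $\psi'(v_T)\le C/T$, Lemma~\ref{lem:W} gives $D(T)\le\log2$ for $T=C_2\,t(1+av_t)$, with $C_2$ a large constant. Hence:
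\[
D(t)\le(T/t)^{1/2}\log2+Ct^{-1/2}\int_t^Th^{-1/2}\Big(1+\frac{a\,tv_t}h\Big)\rd h\le C(1+av_t).
\]
Insert this bound in \eqref{eq:D2}.
\end{proof}

\section{$h$-transform and the critical moderate regime}\label{sec:mod}

In this section $b=0$ and $\psi''(0)=2$, that is, $w_2=1$.

\subsection{Some martingales}

For $\alpha>0$, we look for finite non-negative solutions of:
\begin{equation}\label{eq:eig}
c_1=1\qquad\text{and}\qquad\alpha c_k=k\sum_{d\ge2}w_d\,c_{k+d-1}\quad\text{for }k\ge1.
\end{equation}
To such a solution we associate:
\begin{equation}\label{eq:h}
h^\alpha(s,x)=\e^{-\alpha s}\sum_{k\ge1}c_k\frac{x^k}{k!},
\end{equation}
and we set $h^0(s,x)=x$. For $\pi=0$ we get $c_k=\alpha^{k-1}/(k-1)!$, which gives Overbeck's functions. In general, put $c_k=\alpha^{k-1}g_k/(k-1)!$. Then \eqref{eq:eig} reads:
\begin{equation}\label{eq:g}
g_1=1,\qquad g_k=\sum_{d\ge2}B_{k,d}\,g_{k+d-1},\qquad\text{where }B_{k,d}=w_d\,\alpha^{d-2}\frac{k!}{(k+d-2)!}\cdot
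\end{equation}
Since $B_{k,2}=1$, the sequence $g$ is non-increasing. It is positive, because if it vanished from some index on, it would vanish identically. So the existence of a solution forces all the $w_d$ to be finite.

We have $\log\sum_{d\ge2}y^d/(d!(d-1)!)\sim2\sqrt y$ as $y\to\infty$. Hence $\alpha_c$ is the radius of convergence of $\sum_dw_d\alpha^d/(d-1)!$. Moreover $k!/(k+d-2)!\le2/((k+1)(d-1)!)$ for $d\ge3$. So, locally uniformly in $\alpha\in(0,\alpha_c)$:
\begin{equation}\label{eq:B}
\sum_{d\ge3}d\,B_{k,d}\le\frac Ck\qquad\text{and}\qquad\sum_{d\ge2}(d+1)w_{d+1}\alpha^{d-2}\frac{k!}{(k+d-2)!}\le C.
\end{equation}

For $\alpha<\alpha_c$, a solution exists. Indeed, take $g_n=1$ and $g_k=0$ for $k>n$, solve the equations of index $k<n$ backwards, and divide by $g_1$. These sequences take values in $[0,1]$. By \eqref{eq:B} and dominated convergence, any limit point as $n\to\infty$ solves \eqref{eq:g}.

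Given a solution, let $Y$ be the Markov chain which jumps from $k$ to $k+d-1$ with probability $B_{k,d}\,g_{k+d-1}/g_k\le B_{k,d}$. Let $S$ be an independent Poisson process with rate $\alpha$, and $N_t=Y_{S_t}$. Thus $N$ jumps from $k$ to $k+d-1$ at rate $kw_dc_{k+d-1}/c_k$. We write $\mathbf E_j$ when $N_0=j$, and $d(h)-1$ for the size of the jump at time $h$. For $\Re\lambda\ge0$, we set:
\[
F_j(t,\lambda)=\mathbf E_j\Big[\exp\Big(-\int_0^tN_h\,\psi'(u_{t-h}(\lambda))\,\rd h\Big)\prod_{\text{jumps }h\le t}\frac{w_{d(h)}(u_{t-h}(\lambda))}{w_{d(h)}}\Big].
\]
All the factors in the expectation have modulus at most $1$.

\begin{lem}[Backbone representation]\label{lem:FK}
For any solution of \eqref{eq:eig} and $\Re\lambda\ge0$, we have $\N[\e^{-\lambda Z_t}h^\alpha(t,Z_t)]=F_1(t,\lambda)$ and:
\[
\E_x\big[\e^{-\lambda Z_t}h^\alpha(t,Z_t)\big]=\e^{-xu_t(\lambda)}\sum_{j\ge1}c_j\frac{x^j}{j!}F_j(t,\lambda).
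\]
In particular, $h^\alpha(t,Z_t)$ is a martingale with mean $1$ under $\N$.
\end{lem}

\begin{proof}
Let $\lambda>0$, and let $Q_{jk}(t)$ be the coefficient of $y^k$ in $(u_t(\lambda)-u_t(\lambda-y))^j$. Then:
\[
\N[\e^{-\lambda Z_t}Z_t^k]/k!=Q_{1k}(t),\qquad\E_x[\e^{-\lambda Z_t}Z_t^k]/k!=\e^{-xu_t(\lambda)}\sum_j Q_{jk}(t)\,x^j/j!.
\]
For fixed $k$, the equation for $u$ gives the finite triangular system:
\begin{equation}\label{eq:Q}
\partial_tQ_{jk}=-j\psi'(u_t(\lambda))\,Q_{jk}+j\sum_{d\ge2}w_d(u_t(\lambda))\,Q_{j+d-1,k},\qquad Q_{jk}(0)=\ind_{\{j=k\}}.
\end{equation}
Conditioning on the first jump of $N$, we see that the contribution of $\{N_t=k\}$ to $F_j(t,\lambda)$ solves the same system as $\e^{-\alpha t}Q_{jk}(t)c_k/c_j$. Sum over $k$, and extend to $\Re\lambda\ge0$ by monotone convergence and analytic continuation. The last assertion is the case $\lambda=0$.
\end{proof}

The process $N$ counts the lines of the backbone. For $\pi=0$ we have $N=N_0+S$, which is the Poisson immigration of \cite{ADH}. In general the branching times are still those of a Poisson process, but the branchings need not be binary.

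\subsection{Local limit}

Theorem~\ref{T2}(2) follows from the next result, Lemma~\ref{lem:FK} and Scheff\'e's lemma.

\begin{prop}\label{prop:mod}
Let $0<\alpha<\alpha_c$. The solution of \eqref{eq:eig} is unique. If $a_t\sim\alpha t^2$, then $q_{t-s}(x,a_t)/n_t(a_t)\to h^\alpha(s,x)$ for all $s,x>0$.
\end{prop}

\begin{proof}
Put $\alpha_t=a_t/t^2$. For each large $t$, choose any solution of \eqref{eq:eig} with parameter $\alpha_t$, and use it to define $h^{\alpha_t}$, $N$ and $F_j$. Fix $s\ge0$ and put $t'=t-s$. We first show that, for fixed $j$ and $\xi$:
\begin{equation}\label{eq:clt}
\e^{\lambda a_t}F_j(t',\lambda)\longrightarrow\e^{-\alpha\xi^2},\qquad\text{where }\lambda=i\xi t^{-3/2}.
\end{equation}
We have $|u_r(\lambda)|\le|\lambda|$, $\N[Z_r^2]=2r$ and $\N[Z_r^3]=6(w_3r+r^2)$. Hence $\psi'(u_r(\lambda))=2\lambda-2r\lambda^2+O(t^{-5/2})$, uniformly in $r\le t$. By \eqref{eq:B} and $Y_n>n$, we have $\mathbf E_j[N_t-S_t]=O(\log t)$. By \eqref{eq:B} and the bound $|w_d(u)-w_d|\le(d+1)w_{d+1}|u|$, the product over the jumps differs from $1$ by $O(t|\lambda|)$ in $L^1$. So the random variable defining $F_j(t',\lambda)$ is, up to an error which tends to $0$ in probability:
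\[
\exp\Big(-2\lambda\int_0^{t'}S_h\,\rd h+2\lambda^2\int_0^{t'}(t'-h)S_h\,\rd h\Big).
\]
The second term in the exponent converges to $-\alpha\xi^2/3$ in probability. The variable $t^{-3/2}(2\int_0^{t'}S_h\,\rd h-a_t)$ is asymptotically centred Gaussian with variance $4\alpha/3$. This gives \eqref{eq:clt}.

We now dominate $F_j$. Put $\chi(\xi)=|u'_{t'/2}(i\xi)|$. Since $N_h\ge1+S_{t'/2}$ for $h\ge t'/2$, we get from \eqref{eq:u'}, for all $j$:
\begin{equation}\label{eq:dom}
|F_j(t',i\xi)|\le\chi(\xi)\exp\big(-\alpha_tt'(1-\chi(\xi))/2\big).
\end{equation}
As $v_t\sim1/t$, Lemma~\ref{lem:vert} and \eqref{eq:u'} give $\chi(\xi)\le1\wedge C/(t^2\psi(|\xi|))$. Thus $\int\chi\le C$, and $\chi\le1/2$ for $|\xi|\ge K/t$, with $K$ a large constant. Now $\chi$ is the modulus of a characteristic function. Cram\'er's inequality \cite[Chapter~I]{Pe} states that if such a function is at most $\kappa<1$ for $|\xi|\ge\xi_0$, then it is at most $1-(1-\kappa^2)\xi^2/(8\xi_0^2)$ for $|\xi|<\xi_0$. So $|F_j(t',i\xi)|\le\e^{-ct^3\xi^2}$ for $|\xi|<K/t$, and the integral of $|F_j(t',i\xi)|$ over the other $\xi$ is $O(\e^{-ct})$.

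By Fourier inversion in Lemma~\ref{lem:FK} and dominated convergence, using $c_j\le\alpha_t^{j-1}/(j-1)!$, we obtain:
\begin{align*}
t^{3/2}\,n_t(a_t)\,h^{\alpha_t}(t,a_t)&=(4\pi\alpha)^{-1/2}+o(1),\\
t^{3/2}\,q_{t-s}(x,a_t)\,h^{\alpha_t}(t-s,a_t)&=(4\pi\alpha)^{-1/2}\,h^{\alpha_t}(0,x)+o(1).
\end{align*}
Taking the ratio gives $q_{t-s}(x,a_t)/n_t(a_t)=h^{\alpha_t}(s,x)+o(1)$.

For $a_t=\alpha t^2$, the left-hand side does not depend on the chosen solution, which proves uniqueness. By \eqref{eq:B}, the limit points of the solutions of parameter $\alpha_t$ are solutions of parameter $\alpha$. Hence $h^{\alpha_t}\to h^\alpha$.
\end{proof}

\section{Exponential tilting}\label{sec:tilt}

We assume \eqref{C} in this section and the next one. We set $\tilde b=f'(\gamma)$. If $b=0$, then $\gamma=\tilde b=0$, $\Phi_t\asymp v_t\asymp1/t$ and $\sigma_t\asymp t^2$ for large $t$. If $b>0$, then $\tilde b>0$ and $\sigma_t\asymp1/(\Phi_t-\gamma)\asymp\e^{\tilde bt}$.

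\subsection{The tilted densities}

Recall Landau's theorem: the abscissa of convergence of the Laplace transform of a non-negative measure is a singular point. The flow $u_r$ is analytic on $(-\Phi_r,\infty)$, and $u_r(-\Phi_{r+z})=-\Phi_z$. So Landau's theorem gives:
\begin{equation}\label{eq:mom}
\N\big[\e^{\Phi_{r+z}Z_r}-1\big]=\Phi_z\qquad\text{for }r,z>0.
\end{equation}
The equation for $u_r$ and \eqref{eq:u'} extend to the half-plane $\Re\lambda>-\Phi_r$, on which $u_r$ is one-to-one, being the flow of a differential equation. For $\Re\lambda\ge-\Phi_{r+z}$, we have:
\begin{equation}\label{eq:disc}
|u_r(\lambda)-v_r|\le v_r+\Phi_z,\qquad\text{and thus}\qquad\Re u_r(\lambda)\ge-\Phi_z.
\end{equation}

For $0\le s<t$, we set:
\[
\nu^t_s(y)=\sigma_t\,\e^{\Phi_t\sigma_ty}\,n_{t-s}(\sigma_ty)\qquad\text{and}\qquad\zeta_t(z)=\sigma_t(\Phi_t-\Phi_{t+z}).
\]
Since $\partial_t\log\sigma_t=f'(\Phi_t)\to\tilde b$, we have $\zeta_t(z)\to\zeta(z)=\int_0^z\e^{-\tilde bh}\,\rd h$. By \eqref{eq:mom}, $\int\e^{-\zeta_t(z)y}\nu_s^t(y)\,\rd y=v_{t-s}+\Phi_{s+z}$ for $z>-s$. Hence, for $s>0$, the measures $\nu_s^t(y)\,\rd y$ converge weakly, together with their small exponential moments, to a measure $\nu_s$ on $\R_+$ such that:
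\begin{equation}\label{eq:nu}
\int\e^{-\zeta(z)y}\,\nu_s(\rd y)=\Phi_{s+z}\qquad\text{for }z>-s.
\end{equation}
Let $p^t_{s,x}$ be the density on $(0,\infty)$ of the compound Poisson distribution with L\'evy measure $x\nu^t_s$. With $A=a/\sigma_t$, we get from \eqref{eq:q}:
\begin{equation}\label{eq:K}
\frac{q_{t-s}(x,a)}{n_t(a)}=\frac{\e^{\Phi_sx}\,p^t_{s,x}(A)}{\nu_0^t(A)}\qquad\text{and}\qquad\nu^t_0(A)=\int n_s(x)\,\e^{\Phi_sx}\,p^t_{s,x}(A)\,\rd x.
\end{equation}

\begin{lem}[Upper bound]\label{lem:U}
Let $s>0$ and $z>-s$. There exists $C$ such that, for large $t$ and all $x,y>0$, we have $y^2\nu_s^t(y)\le C$ and:
\begin{equation}\label{eq:U}
y^2\,p^t_{s,x}(y)\le C(1+x)^2\exp\big(\zeta_t(z)\,y+x(\Phi_{s+z}-\Phi_s)\big).
\end{equation}
\end{lem}

\begin{proof}
Fix $z_0>0$. For $r$ large, let $\|\cdot\|_p$ denote the $L^p(\rd\xi)$ norm on the line $\lambda=-\Phi_{r+z_0}+i\xi$. We claim that:
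\begin{equation}\label{eq:L2}
\|u_r'\|_2^2+\|u_r''\|_1\le C\sigma_r .
\end{equation}
Take $r=t-s$ and $z_0=s+z$. The claim says that the Fourier transform $\hat\nu$ of $\e^{-\zeta_t(z)y}\nu^t_s(y)$ satisfies $\int(|\hat\nu'|^2+|\hat\nu''|)\le C$. The second derivative of $\exp(x(\hat\nu-\hat\nu(0)))$ is bounded by $x|\hat\nu''|+x^2|\hat\nu'|^2$. So the lemma follows from \eqref{eq:L2} by Fourier inversion.

\emph{The case $b>0$.} The zero $-\gamma$ of $\psi$ is simple. Moreover $\Re\psi(-\gamma+i\xi)<0$ for $\xi\ne0$, because $\beta>0$ or $\pi$ has infinite mass near $0$. With Lemma~\ref{lem:vert}, this gives, for $\Re\lambda$ close to $-\gamma$ and $\xi=\operatorname{Im}\lambda$:
\begin{equation}\label{eq:star}
\frac{1+|\psi'(\lambda)|}{|\psi(\lambda)|^2}\le C\Big(\frac{\ind_{\{|\xi|\le K\}}}{|\lambda+\gamma|^2}+\frac{\ind_{\{|\xi|>K\}}}{\psi(|\xi|)}\Big).
\end{equation}
Differentiating \eqref{eq:u'}, we get:
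\begin{equation}\label{eq:u''}
u_r''(\lambda)=\psi(u_r(\lambda))\,\frac{\psi'(u_r(\lambda))-\psi'(\lambda)}{\psi(\lambda)^2}\cdot
\end{equation}
By \eqref{eq:disc}, $\psi(u_r)$ and $\psi'(u_r)$ are bounded on our line. So $|u_r'|^2+|u_r''|$ is at most a constant times the right-hand side of \eqref{eq:star}. As $|\lambda+\gamma|\ge c(\sigma_r^{-1}+|\xi|)$, this proves \eqref{eq:L2}.

\emph{The case $b=0$.} Let $h\in[1,r]$ and $z'=(r+z_0-h)/2$. By Plancherel's formula, $\int|u_h'(-x+i\xi)|^2\rd\xi$ increases with $x$. Its integral over $x\in[\Phi_{r+z_0},\Phi_{h+z'}]$ is the area of the image of a strip by the one-to-one map $u_h$. By \eqref{eq:disc}, this image lies in a disc of radius $v_h+\Phi_{z'}\le C(1/h+1/z')$. The strip has width at least $z'/\sigma_{r+z_0}\ge cz'/r^2$. Therefore:
\[
\|u_h'\|_2\le\frac{Cr}{\sqrt{z'}}\Big(\frac1h+\frac1{z'}\Big),\qquad\text{so that}\qquad\|u_r'\|_2+\int_1^r\|u_h'\|_2\,\rd h\le Cr .
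\]
On our line, we have $|u_h'|\le u_h'(-\Phi_{r+z_0})=\sigma_{r+z_0}/\sigma_{r+z_0-h}$. This is bounded for $h\le1$, and is $O(r^2)$ for $h=r$. Since also $|u_r'|\le C/\psi(|\xi|)$ for $|\xi|\ge K$, we get $\|u_r'\|_1\le Cr^2$. Finally $u_r''=-u_r'\int_0^r\psi''(u_h)u_h'\,\rd h$ by \eqref{eq:u'}, and $|\psi''(u_h)|\le f''(\Phi_{z_0})$ by \eqref{eq:disc}. Hence:
\[
\|u_r''\|_1\le C\|u_r'\|_1+C\|u_r'\|_2\int_1^r\|u_h'\|_2\,\rd h\le Cr^2.\qedhere
\]
\end{proof}

\subsection{Low and moderate regimes in the non-critical case}

Here $b>0$. The two results below are the continuum counterparts of those of \cite{AD19}.

\begin{prop}[Moderate regime]
Let $s,x>0$. The compound Poisson distribution with L\'evy measure $x\nu_s$ has a continuous density $p_{s,x}$ on $(0,\infty)$. If $a_t/\sigma_t\to\alpha\in(0,\infty)$, the conditioned tree converges locally to $\ct^\alpha$, with:
\begin{equation}\label{eq:h-nc}
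h^\alpha(s,x)=\frac{\e^{\Phi_sx}\,p_{s,x}(\alpha)}{\int n_s(x')\,\e^{\Phi_sx'}\,p_{s,x'}(\alpha)\,\rd x'}\cdot
\end{equation}
\end{prop}

\begin{proof}
Let $\hat\nu$ be the Fourier transform of $\nu^t_s$. It converges pointwise, together with its derivatives. By \eqref{eq:star} and \eqref{eq:u''}, $|\hat\nu'(\xi)|^2+|\hat\nu''(\xi)|$ is at most $C/(1+\xi^2)$ for $|\xi|\le K\sigma_t$, and its integral over the other $\xi$ is $O(1/\sigma_t)$. By Fourier inversion, $\nu_s$ has a continuous density on $(0,\infty)$, so does the compound Poisson distribution, and $y^2p^t_{s,x}(y)\to y^2p_{s,x}(y)$ uniformly in $y$. By \eqref{eq:U} with $z=1$ and dominated convergence in \eqref{eq:K}, $\nu_0^t(a_t/\sigma_t)$ converges to the denominator in \eqref{eq:h-nc}. In particular this denominator does not depend on $s$.

It remains to check that it is positive; Scheff\'e's lemma then concludes. By \eqref{eq:nu}, the density of $\nu_1$ is positive on some open interval $I$. Now $\nu_s^t$ is obtained from $\nu_1^{t-s+1}$ by tilting and rescaling, and $\sigma_{t-s+1}/\sigma_t\to\e^{-\tilde b(s-1)}$. So the density of $\nu_s$ is positive on $I_s=\e^{-\tilde b(s-1)}I$, and $p_{s,x}$ is positive on $kI_s$ for all $k\ge1$. For $s$ large, one of these intervals contains $\alpha$.
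\end{proof}

\begin{prop}[Low regime]
If $a_t/\sigma_t\to0$, the conditioned tree converges locally to the Kesten tree.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:crit}, and passing to subsequences, we may assume $a=a_t\to\infty$. Fix $s\ge0$ and $\eta>0$. Put $r=t-s$ and $\varepsilon=a^{b/\tilde b}\e^{-br}$, which tends to $0$. The number $y_r=-u_r(-\gamma+\eta/a)$ solves $\int_{y_r}^{\gamma-\eta/a}\rd y/|f(y)|=r$. On $(0,\gamma)$, the function $1/|f(y)|$ is the sum of $1/(by)$, of $1/(\tilde b(\gamma-y))$ and of a bounded function. It follows that $y_r\to0$, and then that $y_r\sim C_0\,\varepsilon\,\eta^{-b/\tilde b}$ for a constant $C_0>0$. Moreover $v_r\asymp\e^{-br}=o(\varepsilon)$.

The Laplace transform at $\eta$ of the function $\varphi_t(y)=\varepsilon^{-1}a\,\e^{\gamma ay}\,n_r(ay)$ is $(v_r+y_r)/\varepsilon$. So $\e^{-y}\varphi_t(y)\,\rd y$ converges weakly, with its moments, to $C_0\,y^{b/\tilde b-1}\e^{-y}\,\rd y/\Gamma(b/\tilde b)$. On the line $\Re\lambda=-\gamma+1/a$, we have $|u_r|=O(\varepsilon)$, and thus $|\psi(u_r)|=O(\varepsilon)$. By \eqref{eq:star} and \eqref{eq:u''}, the Fourier transform of $y^2\e^{-y}\varphi_t(y)$ is then dominated as in the previous proof, with $a$ in place of $\sigma_t$. Hence $\varphi_t(1)$ converges to a positive constant which does not depend on $s$. We deduce that $n_{t-s}(a)/n_t(a)\to\e^{bs}$, that is, $m_{t-s}(a)/m_t(a)\to1$. Use Lemma~\ref{lem:crit} to conclude.
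\end{proof}

\section{The high regime}\label{sec:high}

\subsection{The limiting tree}

For $0<s<s'$, let $\mathsf P_x$ be the law of the slab $\cf_{s,s'}$ under $\N$ given $Z_s=x$. Let $\mathsf Q_x$ be the law of a Poisson point measure with intensity \eqref{eq:Tinf} restricted to $\ell\le x$. By \eqref{eq:mom}, we have:
\begin{equation}\label{eq:QP}
\frac{\rd\mathsf Q_x}{\rd\mathsf P_x}=\exp(\Phi_{s'}Z_{s'}-\Phi_sx).
\end{equation}

\begin{lem}[The tree $\ct^\infty$]\label{lem:Tinf}
There exists a random ordered real tree $\ct^\infty$ whose slabs are Poisson point measures with intensities \eqref{eq:Tinf}. Its root is the only point without a compact neighbourhood. If $\lambda_c=\infty$, as for the Brownian CRT, removing the root leaves $\ct^\infty$ connected.
\end{lem}

\begin{proof}
Let $s\le s_1<s_1'\le s'$. By \eqref{eq:QP}, \eqref{eq:mom} and the branching property, under $\mathsf Q_x$ and given what lies below level $s_1$, the slab between $s_1$ and $s_1'$ has the corresponding law $\mathsf Q_{Z_{s_1}}$. Letting $x\to\infty$, we see that the laws \eqref{eq:Tinf} are consistent. By Kolmogorov's theorem, we can build nested slabs $\cf_{1/n,n}$. Take their union and add a root. The height of the most recent common ancestor of two points is read in any slab where they belong to the same tree, and is $0$ if there is none. This defines $\ct^\infty$.

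A point at height $h>0$ has a neighbourhood inside one tree of $\cf_{h/2,2h}$, and this tree is compact. For every $s>0$, infinitely many subtrees above level $s$ reach level $2s$. So the root has no compact neighbourhood.

Consider the first tree of $\cf_{\varepsilon,s}$ which reaches level $s$. Its population at this level has density $\e^{\Phi_sx}n_{s-\varepsilon}(x)/(v_{s-\varepsilon}+\Phi_\varepsilon)$. If $\lambda_c=\infty$, then $\Phi_\varepsilon\to\infty$ as $\varepsilon\to0$, so this population tends to infinity in probability. Thus any two subtrees above level $s$ have a common ancestor at a positive height.
\end{proof}

\begin{rem}[On the topology]\label{rem:topo}
In the high regime, the number of subtrees above level $s$ which reach level $2s$ tends to infinity. So no subsequence converges for the local Gromov-Hausdorff topology, and a weaker notion is unavoidable.

Nothing is lost when the limit is locally compact. In that case $Z_s$ is finite, and the labels $\ell_i$ are dense in $[0,Z_s]$. So convergence from the left gives convergence of the whole slab $\cf_{s,s'}$. Gluing its trees at their roots gives a tree within Gromov-Hausdorff distance $2s$ of $r_{s'}(\ct)$, and $s$ is arbitrary.
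\end{rem}

\subsection{A lower bound}

\begin{lem}\label{lem:L}
For every $\delta>0$, we have $\nu_0^t(A)\ge\e^{-4\delta A}$ for all large enough $t$ and $A$.
\end{lem}

\begin{proof}
Choose $\varepsilon>0$ with $-\zeta(-\varepsilon)<\delta$. We claim that $\int\e^{\delta y}\nu_\varepsilon(\rd y)=\infty$. Otherwise, by \eqref{eq:nu}, $\Phi$ extends analytically to a neighbourhood of $0$, with a negative derivative. Then $\lambda_c=\Phi_0$ is finite, and $f=-\Phi'\circ\Phi^{-1}$ extends analytically beyond $\lambda_c$. This contradicts Landau's theorem applied to $f''$.

For $t\ge1+\varepsilon$, we have $\N[Z_\varepsilon^j\e^{-v_{t-\varepsilon}Z_\varepsilon}]/j!\ge\N[Z_\varepsilon^j\e^{-v_1Z_\varepsilon}]/j!\ge c^j$ by \eqref{eq:bin}, where $c$ depends only on $\varepsilon$. So \eqref{eq:exp} gives $\nu_0^t\ge c^j(\nu_\varepsilon^t)^{*j}$ for all $j\ge1$. By the claim, we can fix $n$ such that $\e^{-\delta n}\le c$ and $\nu_\varepsilon((n,n+2))>\e^{-2\delta n}$. For large $t$, the mass of $(n,n+2)$ under $\nu^t_\varepsilon$ is also larger than $\e^{-2\delta n}$.

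Let $\varphi_t$ be the restriction of $\nu^t_\varepsilon$ to $(n,n+2)$, normalized to be a probability density. Let $\bar y_t$ be its mean, and $j=\lfloor A/\bar y_t\rfloor\le A/n$. By Lemma~\ref{lem:U}, the densities $\varphi_t$ are uniformly bounded. Their variances are thus bounded below. Their characteristic functions are bounded in $L^2$, and are uniformly smaller than $1$ in modulus outside any neighbourhood of $0$. So the local limit theorem for densities \cite[Chapter~VII]{Pe} holds uniformly in $t$. Since $|A-j\bar y_t|\le n+2$, it gives $\varphi_t^{*j}(A)\ge c'/\sqrt j$ for large $j$. Hence $\nu_0^t(A)\ge c'j^{-1/2}\e^{-3\delta nj}\ge\e^{-4\delta A}$ for large $A$.
\end{proof}

\subsection{Proof of Theorem~\ref{T1} in the high regime}

Put $A=a_t/\sigma_t\to\infty$, and fix $0<s<s'$ and $\delta\in(0,1)$. By \eqref{eq:K} and Lemma~\ref{lem:L}, uniformly over Borel sets $B\subset(0,\infty)$:
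\begin{equation}\label{eq:bad}
\P_{t,a_t}(Z_s\in B)\le\e^{o(A)}\int_Bn_s(x)\,\e^{\Phi_sx}\,p^t_{s,x}(A)\,\rd x .
\end{equation}
Recall from \eqref{eq:mom} that $\int n_s(x)\,\e^{(\Phi_s-\eta)x}\,\rd x<\infty$ for every $\eta>0$.

\emph{Step 1: the population.} For $z$ small and fixed, and $t$ large, the exponent in \eqref{eq:U} at $y=A$ is at most $z(A-x/\sigma_s)+Cz^2(A+x)$. Choose $|z|$ small in terms of $\delta$, and the sign of $z$ opposite to that of $A-x/\sigma_s$. We get:
\[
p^t_{s,x}(A)\le C\,\e^{-c(A+x)}\qquad\text{whenever }|x/\sigma_s-A|>\delta A.
\]
By \eqref{eq:bad}, $Z_s/A\to\sigma_s$ in probability. Next, apply \eqref{eq:bad} to the set of $x\le2\sigma_sA$ such that $p^t_{s,x}(A)<\e^{-\delta A}$. It shows that, with probability tending to $1$, the value $x$ of $Z_s$ satisfies:
\begin{equation}\label{eq:good}
x\ge\sigma_sA/2\qquad\text{and}\qquad p^t_{s,x}(A)\ge\e^{-\delta A}.
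\end{equation}

\emph{Step 2: the slab.} Let $\mathsf R_x$ be the law of $\cf_{s,s'}$ under $\P_{t,a_t}$ given $Z_s=x$. Its density with respect to $\mathsf P_x$ is $q_{t-s'}(Z_{s'},a_t)/q_{t-s}(x,a_t)$. By \eqref{eq:K} and \eqref{eq:QP}, we get:
\[
\frac{\rd\mathsf R_x}{\rd\mathsf Q_x}=\frac{p^t_{s',Z_{s'}}(A)}{p^t_{s,x}(A)}\cdot
\]
The numerator is bounded by a constant: use \eqref{eq:U} with $z=0$ if $Z_{s'}\le CA$, and with $z=1$ otherwise. So, under \eqref{eq:good}, the relative entropy $H(\mathsf R_x|\mathsf Q_x)$ is at most $\delta A+C$.

Fix $\ell>0$, and cut $[0,x]$ into $\lfloor x/\ell\rfloor$ consecutive windows of length $\ell$ and a remainder. Under $\mathsf Q_x$, the contents of the windows are independent with law $\mathsf Q_\ell$. Under $\mathsf R_x$ they have a common law $\mathsf R_x^\ell$, because the density above depends only on $Z_{s'}$. As in \cite{Cs}, the super-additivity of the relative entropy with respect to a product measure gives:
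\[
H(\mathsf R_x^\ell|\mathsf Q_\ell)\le\frac{\delta A+C}{\lfloor x/\ell\rfloor}\le\frac{3\delta\ell}{\sigma_s}
\]
for large $t$, under \eqref{eq:good}. Apply Pinsker's inequality, integrate over $x$, and let $t\to\infty$ and then $\delta\to0$. The law of the first window converges to $\mathsf Q_\ell$ in total variation.\qed

\section{Martin boundary and optimality}\label{sec:opt}

\subsection{Proof of Theorem~\ref{T3}(1)}

\begin{lem}\label{lem:none}
If \eqref{eq:eig} has a solution, then $\alpha\le\alpha_c$.
\end{lem}

\begin{proof}
We use the sequence $g$ and the chain $Y$ of Section~\ref{sec:mod}. Let $\theta_k=g_{k+1}/g_k\in(0,1]$ be the probability of a unit step from $k$. By \eqref{eq:g}, $g_k-g_{k+1}$ is non-increasing. So $g_{k+m}/g_k\ge1-m(1-\theta_k)$ for $m\ge1$. We also have $B_{k+m,d}/B_{k,d}\ge\big((k+1)/(k+d-1)\big)^m$, with equality for $m=1$. Set $\Pi_n=\prod_{i<n}(Y_i+1)/Y_{i+1}$, which decreases to a limit $\Pi\in[0,1]$. Iterating \eqref{eq:g}, we get:
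\begin{equation}\label{eq:iter}
\frac{g_{k+m}}{g_k}\ge\mathbf E_k\Big[\Pi_n^m\,\frac{g_{Y_n+m}}{g_{Y_n}}\Big]\qquad\text{and}\qquad\theta_k=\mathbf E_k\big[\Pi_n\,\theta_{Y_n}\big].
\end{equation}
In particular $\theta_{Y_n}$ is a bounded submartingale. Let $\theta_\infty$ be its limit. On $\{\theta_\infty<1\}$, the steps larger than $1$ have a positive frequency, by the law of large numbers for martingales. On this event $\liminf Y_n/n>1$, and so $\Pi_n=(Y_0/Y_n)\prod_{i<n}(1+1/Y_i)$ tends to $0$. Hence $\theta_\infty=1$ on $\{\Pi>0\}$.

Letting $n\to\infty$ in \eqref{eq:iter}, we get $\theta_k=\mathbf E_k[\Pi]$ and $g_{k+m}/g_k\ge\mathbf E_k[\Pi^m]\ge\theta_k^m$. As $\theta_1>0$, we have $\theta_\infty=1$ with positive probability, so $\sup_k\theta_k=1$. Therefore $g_d^{1/d}\to1$. Since $\sum_dw_d\alpha^{d-2}g_d/(d-1)!=g_1$ is finite, we conclude that $\alpha\le\alpha_c$.
\end{proof}

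Suppose now that the conditioned tree converges locally. The Martin kernels then converge in $L^1(\N)$ to a martingale $h(s,Z_s)$ with mean $1$, and $h(s,0)=0$. For $r>0$ and almost every $x$, we have $h(s,x)=\E_x[h(s+r,Z_r)]$. By \eqref{eq:q}, the right-hand side is $\e^{-xv_r}$ times a power series with non-negative coefficients. This series is finite almost everywhere, hence entire. We take this version of $h$. Letting $r\to\infty$ shows that $h(s,x)=\sum_{k\ge1}c_k(s)x^k/k!$ with $c_k(s)\ge0$.

Identifying the coefficients gives $c_j(s)=\sum_kQ_{jk}(r)\,c_k(s+r)$, with $Q$ taken at $\lambda=0$. If $c_k(s+r)>0$, then $Z_r$ has a finite moment of order $k$, and $w_2,\dots,w_k$ are finite. So only finite quantities are involved, with the convention $0\cdot\infty=0$. The integrated form of \eqref{eq:Q} yields:
\[
c_j(s)-c_j(s+r)=j\int_s^{s+r}\sum_{d\ge2}w_d\,c_{j+d-1}(s')\,\rd s'.
\]
By induction on the order of the finite differences, all the $c_j$ are completely monotone. By Bernstein's theorem, $c_j(s)=\int\e^{-\alpha s}\mu_j(\rd\alpha)$ for some measures $\mu_j$ on $\R_+$. They satisfy $\alpha\mu_j=j\sum_dw_d\,\mu_{j+d-1}$. As $w_2=1$, each $\mu_j$ has a density with respect to $\mu_1$. These densities solve \eqref{eq:eig} for $\mu_1$-almost every $\alpha>0$, and $\mu_j(\{0\})=0$ for $j\ge2$. Hence $h=\int h^\alpha\,\mu_1(\rd\alpha)$, where at $\alpha=\alpha_c>0$ the function $h^\alpha$ is built from some solution of \eqref{eq:eig}. The measure $\mu_1$ is a probability by Lemma~\ref{lem:FK}, and it is carried by $[0,\alpha_c]$ by Lemma~\ref{lem:none}.\qed

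\subsection{Proof of Theorem~\ref{T3}(2)}

We may assume $\omega(x)\ge x^{2/3}$. Take $b=0$, $\beta=1$ and:
\[
\pi=\sum_{j\ge1}\varepsilon_j\delta_{R_j}\qquad\text{with}\qquad\varepsilon_j=R_j^{-4}\e^{-\omega(R_j)}.
\]
The moment condition holds, and $\alpha_c=\infty$. We choose $R_j\ge2^jR_{j-1}$ inductively, with $R_0=1$. Let $\N^{(j)}$ correspond to the critical mechanism built from $\beta$ and the first $j-1$ atoms. It satisfies \eqref{C}. By \eqref{eq:mom}, $\sup_{r\le j}\N^{(j)}[Z_r\ge R/2]$ decays exponentially in $R$. As $\omega(R)=o(R)$, we can choose $R_j$ so large that this supremum is at most $\varepsilon_j/j$ for $R=R_j$.

Let $1\le r\le j$ and $\bar\pi_j=\pi([R_j,\infty))$. Let $J$ be the number of jumps of $Z$ of size at least $R_j$ before time $r$. The jumps of $Z$ have compensator $Z_h\,\rd h\,\pi(\rd x)$. So $\N[J]=r\bar\pi_j$, and:
\[
\N[J(J-1)]\le r^2\bar\pi_j\Big(\psi''(0)\,r\bar\pi_j+\int_{[R_j,\infty)}x\,\pi(\rd x)\Big)=o(r\bar\pi_j).
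\]
After the first such jump, Chebyshev's inequality shows that $Z_r\ge R_j/2$ with conditional probability at least $1-Cj/R_j$. Suppressing these jumps leaves a CSBP whose mechanism is that of $\N^{(j)}$ plus a positive linear term. Thus $\N[Z_r\ge R_j/2,\,J=0]\le\N^{(j)}[Z_r\ge R_j/2]\le\bar\pi_j/j$. We conclude that:
\[
\N[Z_r\ge R_j/2]=(1+o(1))\,r\bar\pi_j\qquad\text{as $j\to\infty$, uniformly in }r\in[1,j].
\]
Compare $r=j$ and $r=j-\sqrt j$. There exists $a_j\ge R_j/2$ such that $n_{j-\sqrt j}(a_j)/n_j(a_j)\ge1-o(1)$. We have $\psi(v_j)\sim\psi(v_{j-\sqrt j})$, and $m_t$ is monotone in $t$. So Lemma~\ref{lem:crit} applies: along the integers, $\P_{j,a_j}$ converges locally to the Kesten tree, although $a_j/j^2\to\infty$.

On the other hand, Theorem~\ref{T2}(2) applies for every $\alpha$, after a time change. The argument for \eqref{eq:dom} gives $F_1(s,1)\le\exp\big(-\alpha s(1-u'_{s/2}(1))/2\big)$. So $Z_s\to\infty$ in probability under the law of $\ct^\alpha$ as $\alpha\to\infty$. A diagonal argument provides non-integer times $t_i\to\infty$ and values $a_{t_i}$, with $a_{t_i}/t_i^2\to\infty$, along which $Z_s\to\infty$ in probability for all $s>0$. Set $a_t=t^3$ at the remaining times. The two subsequences cannot have the same limit from the left.\qed

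\end{document}
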